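# An elementary proof of the classification of postsingularly finite exponential maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laubner, Schleicher and Vicol classified the postsingularly finite maps $\lambda e^z$ by preperiodic external addresses. Their proof rests on a transcendental version of Thurston's characterization theorem. We give a direct proof using the theorems of Koebe, Schwarz and Hurwitz and classical facts about Fatou components. The map with address $s$ is obtained as the limit of the parameter ray at $s$.

## 1. Introduction

The map $E_\lambda(z)=\lambda e^z$ is *postsingularly finite* if its singular value $0$ has a finite orbit. An *address* is an integer sequence $s=s_1s_2\ldots$, and $\sigma$ is the shift. *Preperiodic* means eventually periodic but not periodic. Dynamic and parameter rays are constructed in §§2–3. We prove the main theorem of [LSV].

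**Theorem A.** *For every preperiodic address $s$ with $s_1=0$, there is a unique postsingularly finite exponential map whose dynamic ray at address $s$ lands at the singular value. Every postsingularly finite exponential map arises in this way from a positive finite number of preperiodic addresses starting with $0$.*

The proof occupies §§2–6. It also shows that the parameter ray at $s$ lands at this map, and that
$$|\lambda|\le 4\pi\,(2\max_j|s_j|+5).$$
In §7 we prove the companion theorem of [LSV], which says when two addresses give the same map.

**Previous work.** The proof in [LSV] builds a topological exponential map from an infinite graph and removes its Levy cycles by gluing. It realizes this map holomorphically, and then recovers the address using spiders. It relies on three substantial results:

- the realization and rigidity theorem of Hubbard, Schleicher and Shishikura [HSS], proved with Teichmüller theory and limits of quadratic differentials;
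- the theorem of Schleicher and Zimmer [SZ2] that a ray lands at the singular value;
- the construction of parameter rays by Förster and Schleicher [FS].

Van Strien [vS] has recently extended the realization theorem to general entire maps, again through Teichmüller theory. A related classification by trees appears in [PRS]. For bounded addresses with $s_j\ne s_1$ for all $j>1$, landing of parameter rays goes back to [DGH]. I know of no earlier proof of Theorem A that avoids Thurston theory.

**What is new.** We assume none of these results, and we use no topological models, isotopies or Teichmüller spaces. They are replaced by three short arguments:

1. A barrier curve keeps the parameter ray bounded as the potential tends to $0$ (Lemma 2).
2. An inequality $e^X\le CX$ gives one half-plane on which all inverse branches along the periodic rays exist (Lemma 4).
3. The Schwarz lemma excludes parabolic limits (Lemma 6).

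**Borrowed ideas.** The uses of Rouché's and Hurwitz's theorems in Lemma 3 and §5 follow the pattern of [FRS, §3], where compactness comes from the Squeezing Lemma of [RS]. Case 1 of Lemma 2 is a standard estimate; compare [BR, RS]. Taking limits of univalent maps along rays follows Petersen and Ryd's treatment of polynomials [PR]. Section 6 adapts the pullback arguments of [BL, BeR]. Section 7 uses the length arguments of [M] and [LSV].

## 2. Preliminaries

Write $\lambda=e^\kappa$ with $\kappa$ in the strip $\Sigma=\{|\operatorname{Im}\kappa|\le\pi\}$. Translation by $\kappa$ conjugates $E_\lambda$ to
$$f(z)=f_\kappa(z)=e^z+\kappa .$$
This is a covering $\mathbb C\to\mathbb C\setminus\{\kappa\}$, with singular value $\kappa$.

If $\kappa\in\partial\Sigma$, then $E_\lambda$ maps $[\lambda,0]$ injectively into $[\lambda,0)$, so the singular orbit is bounded and infinite. If $\operatorname{Re}\kappa\le-1$, then $f$ maps the closed left half-plane into a bounded part of itself, so the singular orbit is bounded.

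Besides Koenigs linearization, we quote only two facts from dynamics. Both are classical [BR, EL, B].

**(F1)** If the orbit of $\kappa$ enters a periodic Fatou component, it converges to an attracting or parabolic cycle.

**(F2)** If $f$ is postsingularly finite, its Fatou set is empty and all its cycles are repelling.

### Dynamic rays

We recall the construction of [SZ1], which gives the rays used in [LSV]. Put
$$F(t)=e^t-1,\qquad L_j(z)=\operatorname{Log}(z-\kappa)+2\pi ij.$$
Let $|s_j|\le M$ for all $j$, and put $c=|\kappa|+2\pi M+2$.

Suppose $e^t>4c$. On the disc of radius $1$ about $F(t)+2\pi is_2$ we have $z-\kappa=e^t(1+\varepsilon)$ with $|\varepsilon|\le ce^{-t}$. So $L_{s_1}$ maps this disc into the disc of radius $2ce^{-t}$ about $t+2\pi is_1$, with $|L_{s_1}'|<1/2$. Hence
$$g_s(t)=g_s^\kappa(t)=\lim_{n\to\infty}L_{s_1}\circ\dots\circ L_{s_n}\bigl(F^n(t)+2\pi is_{n+1}\bigr)$$
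converges uniformly. It satisfies $f(g_s(t))=g_{\sigma s}(F(t))$ and
$$|g_s(t)-t-2\pi is_1|\le 2ce^{-t}<\tfrac12\qquad(e^t>4c).\tag{1}$$

Extend $g_s$ to smaller *potentials* $t>0$ as far as possible, by lifting the curves $g_{\sigma^ns}\circ F^n$ under $f^n$. Thus $g_s(t)$ is defined exactly when $g_{\sigma s}(F(t))$ is defined and $\kappa\notin g_{\sigma s}([F(t),\infty))$. The ray *lands* at $z$ if $g_s(t)\to z$ as $t\to0$.

The following properties are immediate from the construction.

- The function $g_s^\kappa(t)$ is defined on an open set of pairs $(\kappa,t)$. It is continuous there, and holomorphic in $\kappa$.
- Points on rays escape to $\infty$.
- Adding $j$ to $s_1$ translates $g_s$ by $2\pi ij$.
- If $g_s(t)=g_r(u)$, then $t=u$ and $s=r$. Indeed, (1) applied to high iterates gives $t=u$ and $\sigma^ns=\sigma^nr$ for large $n$. Uniqueness of lifts then gives $s=r$.

### Inverse branches

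A *branch of $f^{-m}$* is a holomorphic map $\psi$ with $f^m\circ\psi=\mathrm{id}$.

**Lemma 1.** *Let $H=\{\operatorname{Re}z>X\}$.*

*(a) Every branch $\psi$ of $f^{-m}$ on $H$, with $m\ge1$, satisfies $|\psi'(z)|\le4\pi/(\operatorname{Re}z-X)$.*

*(b) Let $\kappa_n\to\kappa$ and $m_n\to\infty$, and let $\psi_n$ be branches of $f_{\kappa_n}^{-m_n}$ on $H$. Suppose $\psi_n(w_n)$ is bounded for some points $w_n$ in a compact subset of $H$. Then a subsequence of $(\psi_n)$ converges locally uniformly. Its limit is constant or maps $H$ into the Fatou set of $f_\kappa$.*

*Proof.* Since $f\circ\psi$ is injective, $\psi(H)$ contains no disc of radius greater than $\pi$. Koebe's $1/4$-theorem gives (a), and (a) gives the convergent subsequence in (b).

If $\psi$ is its limit, then every $f_\kappa^j\circ\psi$ is a limit of branches and obeys the bound in (a). These maps therefore form a normal family. A nonconstant $\psi$ is univalent, so in that case $(f_\kappa^j)$ is normal on $\psi(H)$. ∎

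## 3. Parameter rays

In this section $s$ is any address with $|s_j|\le M$ for all $j$. Whenever $g_s^\kappa(t)=\kappa$, we write
$$t_j=F^j(t),\qquad z_j=f^j(\kappa),\qquad \gamma_j=g_{\sigma^js}([t_j,\infty)).$$
The *leg* $\gamma_j$ joins $z_j$ to $\infty$, and $f$ maps it homeomorphically onto $\gamma_{j+1}$.

**Lemma 2.** *Put $b=(2M+5)\pi$. If $\kappa\in\Sigma$ and $g_s^\kappa(t)=\kappa$, then $\kappa\notin\partial\Sigma$ and*
$$-1<\operatorname{Re}\kappa\le\max\{t+1,\ \log 4b\}.$$

*Proof.* The singular orbit escapes, so only the upper bound needs proof. Put $x_j=\operatorname{Re}z_j$ and suppose the bound fails. In particular $x_0>4$.

Let $S=\{|\operatorname{Im}z|\le2\pi(M+2)\}$. Since $|z_j-\kappa|=e^{x_{j-1}}$, we have
$$|x_j-x_0|\ge e^{x_{j-1}}-b\ge\tfrac12e^{x_{j-1}}\qquad\text{if } z_j\in S\text{ and }x_{j-1}\ge x_0.\tag{2}$$
While the orbit stays in $S^+=S\cap\{\operatorname{Re}z\ge x_0\}$, this gives $x_j\ge2x_{j-1}$ and $x_j-1\ge F(x_{j-1}-1)$. If it stayed there forever, (1) would give $x_0-1\le t$. So there is a first $m\ge1$ with $z_m\notin S^+$.

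*Case 1: $z_m\in S$.* Put $x=x_{m-1}>4$. By (2), $x_m\le x_0-e^x/2$, so
$$\sum_{j=0}^m(x_j+1)\le6x-\tfrac12e^x<0 .$$
The map $f$ sends $D=\{|z-z_m|\le1\}$ to within $e^{x_m+1}$ of $z_0$. Also $|f'|\le e^{x_j+1}$ within distance $1$ of $z_j$. Hence $f^{j+1}(D)$ lies within distance $1$ of $z_j$ for $0\le j\le m$. In particular $f^{m+1}(D)\subset D$, which is impossible because $z_m$ escapes.

*Case 2: $z_m\notin S$.* Let $\eta_{m-1}=z_{m-1}+[0,\infty)$. Its image is the half-line from $z_m$ pointing away from $\kappa$, which misses $S$. Pull it back along the orbit by setting
$$\eta_{j-1}=z_{j-1}+\operatorname{Log}\Bigl(1+\frac{\eta_j-z_j}{z_j-\kappa}\Bigr),\qquad j=m-1,\dots,1 .$$
The map $v\mapsto\operatorname{Log}(1+v)=\int_0^1(u+1/v)^{-1}du$ preserves every sector $|\arg v|\le\theta<\pi/2$. Moreover,
$$\sum_{j=1}^{m-1}|\arg(z_j-\kappa)|\le\frac\pi2\sum_{j=1}^{m-1}be^{-x_{j-1}}\le\pi be^{-x_0}\le\frac\pi4 .$$
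Thus $\eta_0$ is an arc from $\kappa$ to $\infty$ in the sector $|\arg(z-\kappa)|\le\pi/4$, and $f^m(\eta_0)$ misses $S$. For each $n\in\mathbb Z$, the set $f^{-1}(\eta_0)$ contains a curve running from real part $-\infty$ to real part $+\infty$ in the strip $|\operatorname{Im}z-2\pi n|\le\pi/4$.

By (1), $\gamma_j\subset S$ for all large $j$. If $\gamma_{j+m+1}\subset S$, then $\gamma_j$ misses $f^{-1}(\eta_0)$. It is therefore trapped between the curves with $n=\pm(M+1)$, so $\gamma_j\subset S$. By downward induction every leg lies in $S$. This contradicts $z_m\notin S$. ∎

**Lemma 3.** *For each $t>0$, the equation $g_s^\kappa(t)=\kappa$ has exactly one solution $\kappa=G_s(t)$ in $\Sigma$ if $s_1=0$, and none otherwise.*

*Proof.* We first show that the set of solutions $(\kappa,t)$ is closed in $\Sigma\times(0,\infty)$. At a limit $(\kappa,t)$ of solutions, continuity gives $f^j(\kappa)=g_{\sigma^js}(F^j(t))$ for all large $j$. So $\kappa$ can lie on a ray only at potential $t$. It therefore misses $g_{\sigma^js}([F^j(t),\infty))$ for $j\ge1$, and downward induction shows that $g_s^\kappa(t)$ is defined. By continuity it equals $\kappa$.

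By Lemma 2, the solutions with $t$ in a compact interval form a compact set, with $\kappa$ in the interior of $\Sigma$. For fixed $t$ they are the zeros of a holomorphic function on an open set, so compactness makes them finite in number. By compactness and Rouché's theorem, their number with multiplicity is locally constant in $t$, and hence constant.

For large $t$, all solutions lie in the disc $|\kappa|<2t$, and (1) holds on its closure. By Rouché's theorem, $g_s^\kappa(t)-\kappa$ has exactly one zero in this disc. The zero is within $1/2$ of $t+2\pi is_1$, so it lies in $\Sigma$ exactly when $s_1=0$. ∎

The curve $G_s$ is the *parameter ray* at $s$.

## 4. Existence

Fix $s$ with $s_1=0$, exact preperiod $l\ge1$ and period $k$. Then $s_l\ne s_{l+k}$. Let $\mathcal P=\{\sigma^js:j\ge l\}$ be its cycle of periodic addresses.

For $\kappa=G_s(t)$, the singular value lies on no ray $g_{\sigma^js}$ with $j\ge1$. Hence all the rays $g_{\sigma^js}$, $j\ge0$, are defined on $(0,\infty)$. The legs $\gamma_0,\dots,\gamma_{l+k-1}$ are disjoint, and $\gamma_{j+k}\subset\gamma_j$ for $j\ge l$.

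**Lemma 4.** *There is a half-plane $H=\{\operatorname{Re}z>X\}$ with the following property. For all $\kappa=G_s(t)$ with $t\le1$, all $r\in\mathcal P$ and all $m\ge0$, there is a branch $\psi_{r,m}$ of $f^{-m}$ on $H$ with*
$$\psi_{r,m}\bigl(g_{\sigma^mr}(F^m(u))\bigr)=g_r(u)\qquad\text{whenever }F^m(u)\ge X+1.\tag{3}$$

*Proof.* These parameters are bounded, by Lemma 2. Fix $T\ge F^{l+k}(1)$ such that (1) holds for all of them at all potentials $\ge T$. We first find an $X$ for each $t$, and then bound it independently of $t$.

*Construction.* Let $Y$ be the largest of $F^{2k+1}(T)$ and the numbers $\operatorname{Re}z_j$ with $t_j\le T$. Choose $X\in[Y,Y+2]$ at distance at least $1$ from every $t_j$. This is possible because the $t_j$ exceeding $Y-1$ are more than $4$ apart.

If $z_m\in H$, then $t_m>T$, and so $m>l+k$. By (1) and the choice of $X$, we then have $t_m\ge X+1$ and $\gamma_m\subset H$.

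Put $\psi_{r,0}=\mathrm{id}$. If $\psi_{\sigma r,m}$ omits $\kappa$, it has a lift $\psi_{r,m+1}$ under $f$ satisfying (3). So it suffices to show that each $\psi=\psi_{r,m}$, once constructed, omits $\kappa$.

Suppose it does not. Then $z_m\in H$ and $\psi(z_m)=\kappa$, so $\psi$ maps $\gamma_m$ onto $\gamma_0$. As $u\to\infty$, the points $g_{\sigma^ms}(F^m(u))$ and $g_{\sigma^mr}(F^m(u))$ stay a bounded distance apart, and their real parts tend to $\infty$. Lemma 1(a), applied to $f^j\circ\psi$, gives
$$g_{\sigma^js}(F^j(u))-g_{\sigma^jr}(F^j(u))\to0\qquad(0\le j<m).$$
So $s$ and $r$ agree in their first $m$ entries. Then $s_l=r_l=r_{l+k}=s_{l+k}$, a contradiction.

*Bound on $X$.* The constants $C_1,\dots,C_4$ below depend only on $s$. The points $z_0,\dots,z_{l-1}$ are uniformly bounded, so we may assume that $Y=\operatorname{Re}z_j$ with $j\ge l$ and $t_j\le T$.

For $r\in\mathcal P$ and $X+1\le v\le F(X+1)$, join $g_r(v)$ to the real point $v$ by a segment, and continue along the real axis to $X+1$. On this path,
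$$\int\frac{|dz|}{\operatorname{Re}z-X}\le4\pi M+X+2 .$$
By Lemma 1(a) and (3), each arc $g_r([F^{-m}(X+1),F^{1-m}(X+1)])$ with $m\ge1$ has diameter at most $C_1X$. Adding over $2k+1$ consecutive arcs gives
$$|f^{2k}(z)-z|\le C_2X\qquad\text{for }z\in g_r((0,F(T)]),\ r\in\mathcal P.\tag{4}$$

Let $y$ be a positive odd multiple of $\pi$, and put
$$Q=\{\operatorname{Re}z>-y,\ |\operatorname{Im}z|<y\}.$$
On $\partial Q$ we have $\operatorname{Re}e^z\le1$. So $f^2$ is bounded there, and $|f^{2k}|\le C_3$ there, independently of $y$.

Take the least such $y$ exceeding $C_2X+C_3+2\pi M+1$. By (4), the curves $g_r((0,F(T)])$ miss $\partial Q$. Their endpoints $g_r(F(T))$ lie in $Q$, so the whole curves do. In particular $z_{j+1}\in Q$.

Also $\operatorname{Re}z_{j+1}\le X$. This follows from the definition of $Y$ if $t_{j+1}\le T$, and from (1) otherwise. Hence
$$e^{X-2}\le e^Y=|z_{j+1}-\kappa|\le C_4X .$$
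So $X$ is bounded independently of $t$, and we replace it by an upper bound. ∎

By Lemma 2 we can choose $\tau_n\to0$ such that $\kappa_n=G_s(\tau_n)$ converges. For the rest of this section, $\kappa$ is the limit, $f=f_\kappa$, $f_n=f_{\kappa_n}$ and $g_r^n=g_r^{\kappa_n}$.

**Lemma 5.** *Let $r\in\mathcal P$ and $u_n\to0$, and let $x\in\mathbb C$ be a limit point of $g_r^n(u_n)$. Then $f^k(x)=x$, or $x$ lies in a periodic Fatou component of $f$.*

*Proof.* Choose multiples $m_n\to\infty$ of $k$ with $F^{m_n}(u_n)\in[X+1,F^k(X+1)]$. The points $w_n=g_r^n(F^{m_n}(u_n))$ and $f_n^k(w_n)$ stay in a compact subset of $H$. The branches $\psi_{r,m_n}$ for $f_n$ send them to $g_r^n(u_n)$ and $f_n^k(g_r^n(u_n))$.

Lemma 1(b) gives a limit function whose image contains both $x$ and $f^k(x)$. This image is a single point or a connected subset of the Fatou set. ∎

**Lemma 6.** *The map $f$ has no parabolic cycle.*

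*Proof.* Suppose $f^p(a)=a$ and $(f^p)'(a)=1$, and put $a_j=f^j(a)$.

*The rays $g_s^n$ stay away from the cycle.* Suppose instead that $g_s^n(u_n)\to a_j$ along a subsequence. Then $u_n\to0$, since otherwise (1), applied to iterates, would make $a_j$ escape. The addresses $\sigma^{l-1}s$ and $r=\sigma^{l+k-1}s\in\mathcal P$ differ only in their first entry. Hence
$$g_r^n(F^{l-1}(u_n))\to x=a_{j+l-1}+2\pi i(s_{l+k}-s_l).$$
The point $x$ differs from $a_{j+l-1}$ but has the same image. So it lies in the Julia set and is not periodic, contrary to Lemma 5.

*An invariant domain.* For large $n$, let $\gamma_0,\gamma_1,\dots$ be the legs of $f_n$. Let $\phi_j$ be the branch of $f_n^{-1}$ on the simply connected domain $\mathbb C\setminus\gamma_0$ that sends $f_n(a_j)$ to $a_j$. By the previous paragraph,
$$\Lambda=\phi_0\circ\dots\circ\phi_{p-1}$$
is defined and inverts $f_n^p$ on a neighbourhood of $a$ that is independent of $n$. By Hurwitz's theorem, $\Lambda$ has at least two fixed points there, counted with multiplicity.

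Let $\Omega$ be the set of points at which all iterates of $\Lambda$ are defined. It contains these fixed points, and $\Lambda(\Omega)\subset\Omega$.

A point lies outside $\Omega$ exactly when some number $m\ge0$ of the successive branches $\phi_{p-1},\phi_{p-2},\dots$, taken cyclically, carries it into $\gamma_0$. Such a point lies on $\gamma_m$. For $j\ge1$, each branch is defined on all of $\gamma_j$, and if it sends one point of $\gamma_j$ into $\gamma_{j-1}$, it sends all of $\gamma_j$ there. So all of $\gamma_m$ lies outside $\Omega$.

Thus $\mathbb C\setminus\Omega$ is a union of legs, including $\gamma_0$. It is therefore a finite union of disjoint arcs to $\infty$, and $\Omega$ is conformally a disc. By the Schwarz lemma, a self-map of a disc with two fixed points, or with a multiple fixed point, is the identity. This gives $f_n^p=\mathrm{id}$, which is absurd. ∎

**Proof of existence in Theorem A.** The orbit of $\kappa$ does not converge to an attracting cycle, because that is an open condition and the singular orbits of the $f_n$ escape. By Lemma 6 and (F1), it never enters a periodic Fatou component. Lemma 5, applied to
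$$f^l(\kappa)=\lim g^n_{\sigma^ls}(F^l(\tau_n)),$$
gives $f^{l+k}(\kappa)=f^l(\kappa)$. So $f$ is postsingularly finite.

By (F2) and Lemma 5, every finite limit point of $g_s^n(u_n)$ with $u_n\to0$ lies in the discrete set $\{z:f^{l+k}(z)=f^l(z)\}$. Let $D$ be an arbitrarily small disc about $\kappa$ whose boundary misses this set. Then there is $u>0$ such that $g_s^n((0,u])$ misses $\partial D$ for all large $n$. This curve contains $\kappa_n$, so it lies in $D$. Letting $n\to\infty$ gives $g_s^\kappa((0,u])\subset\overline D$. Hence $g_s^\kappa$ lands at $\kappa$. ∎

## 5. Uniqueness

**Proposition 7.** *Let $\kappa_0\in\Sigma$ be postsingularly finite. Suppose that $s$ is preperiodic and $g_s^{\kappa_0}$ lands at $\kappa_0$. Then $s_1=0$ and $\kappa_0=\lim_{t\to0}G_s(t)$.*

*Proof.* Let $l$ and $k$ be the preperiod and period of $s$, and put $r=\sigma^ls$. The ray $g_r^{\kappa_0}$ lands at a fixed point $a$ of $f_{\kappa_0}^k$, which is repelling by (F2).

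Choose a disc $D$ about $a$ and a neighbourhood $U$ of $\kappa_0$ such that, for $\kappa\in U$, the map $f_\kappa^k$ is injective on $D$ and has a uniformly contracting inverse branch $\Lambda_\kappa:\overline D\to D$. Choose $u$ with $g_r^{\kappa_0}([u,F^k(u)])\subset D$. After shrinking $U$, the arc $g_r^\kappa([u,F^k(u)])$ is defined and lies in $D$ for all $\kappa\in U$.

The images of this arc under the iterates of $\Lambda_\kappa$ continue the ray to all potentials. They converge to the fixed point of $\Lambda_\kappa$, uniformly in $\kappa$. So $g_r^\kappa(t)$ extends continuously to $U\times[0,\infty)$.

For $1\le j\le l$, the ray $g^{\kappa_0}_{\sigma^js}$ and its landing point miss the omitted value $\kappa_0$. After shrinking $U$ again, we can therefore lift $l$ times. It follows that
$$h_t(\kappa)=g_s^\kappa(t)-\kappa$$
extends continuously to $U\times[0,\infty)$ and is holomorphic in $\kappa$, with $h_0(\kappa_0)=0$.

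Every zero of $h_0$ is a zero of the entire function $f_\kappa^{l+k}(\kappa)-f_\kappa^l(\kappa)$, which does not vanish at $\kappa=0$. So $\kappa_0$ is an isolated zero of $h_0$. By Hurwitz's theorem, $h_t$ has a zero tending to $\kappa_0$ as $t\to0$. Since $\kappa_0\notin\partial\Sigma$, Lemma 3 shows that $s_1=0$ and that this zero is $G_s(t)$. ∎

This proves uniqueness and the landing of the parameter ray. Lemma 2 now gives the bound on $|\lambda|$ stated in §1.

## 6. Every postsingularly finite map has an address

Let $f$ be postsingularly finite. Let $a$ be a periodic point on the singular orbit, with period $p$ and multiplier $\mu$. By (F2), $|\mu|>1$.

The map $f$ is a local homeomorphism, and its lifts of a ray are rays. So $f$ maps the rays landing at any point $z$ bijectively onto those landing at $f(z)$. In particular, an eventually periodic ray landing at $a$ is periodic. No periodic ray lands at the omitted value $\kappa$. Hence the preperiodic rays at $\kappa$ correspond bijectively to the periodic rays at $a$. In view of Proposition 7, the next statement completes the proof of Theorem A.

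**Proposition 8.** *The number of periodic rays landing at $a$ is positive and finite.*

*Proof.* Let $\Phi$ be the entire Koenigs linearizer, so that
$$\Phi(0)=a,\qquad \Phi(\mu w)=f^p(\Phi(w)).$$
Scale it to be injective on $D=\{|w|\le2\}$, and put $\Phi_m=f^m\circ\Phi$.

Choose $H=\{\operatorname{Re}z>X\}$ with closure disjoint from the singular orbit. Every $f^m$ is a covering over $H$. Lemma 1(b) and (F2) give the following.

$(*)$ If $\chi_n$ are branches of $f^{-m_n}$ on $H$ with $m_n\to\infty$, and $\chi_n(x)$ is bounded for some $x\in H$, then $\chi_n-\chi_n(x)\to0$ locally uniformly.

*Branches of the linearizer.* Let $\mathcal B_m$ be the set of branches of $\Phi_m^{-1}$ on $H$. Their images are disjoint, and we claim that they cover $\Phi_m^{-1}(H)$.

Given $x=\Phi_m(w)\in H$, let $\chi_n$ be the branch of $f^{-(m+pn)}$ sending $x$ to $\Phi(w/\mu^n)$. By $(*)$, $\chi_n\to a$. So the maps $\mu^n(\Phi|_D)^{-1}\circ\chi_n$ define the branch sending $x$ to $w$ on subdomains that exhaust $H$. This proves the claim. In particular $\mathcal B_m\ne\emptyset$.

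Put $A=\{\operatorname{Re}z\ge X+1\}$ and $\rho(\psi)=\inf_A|\psi|$. For each $R$, only finitely many $\psi\in\mathcal B_m$ have $\rho(\psi)<R$. Indeed, the disjoint open sets $\psi(H)$ cover the compact set $\Phi_m^{-1}(A)\cap\{|w|\le R\}$.

*Parents.* If $\psi\in\mathcal B_{m+1}$, then $\Phi_m\circ\psi=L_j$ for some $j$, which we call the *label* of $\psi$. The set $A'=\{z\in A:|z-\kappa|\ge e^{X+1}\}$ is connected, and $L_j(A')\subset A$. So there is a unique *parent* $\psi^*\in\mathcal B_m$ with
$$\psi=\psi^*\circ L_j\quad\text{on }A'.$$

Fix $m$ and $\varepsilon>0$. We claim that
$$\rho(\psi^*)\le(1+\varepsilon)\rho(\psi)\quad\text{for all but finitely many }\psi\in\mathcal B_{m+1}.\tag{5}$$
Let $W\subset A$ be a compact rectangle containing $A\setminus A'$ and a point $x\in A'$. Since $\rho(\psi^*)\le\inf_{A'}|\psi|$, it suffices to show that $\psi_n/\psi_n(x)\to1$ uniformly on $W$ for any distinct $\psi_n\in\mathcal B_{m+1}$.

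We have $\psi_n(x)\to\infty$. Choose $\nu_n\to\infty$ with $|\mu|^{-1}\le|\psi_n(x)/\mu^{\nu_n}|\le1$. The maps $\Phi(\psi_n/\mu^{\nu_n})$ are branches of $f^{-(m+1+p\nu_n)}$, so by $(*)$ their images of $W$ have diameters tending to $0$. As $\Phi$ is injective on $D$, the same holds for the connected sets $\psi_n(W)/\mu^{\nu_n}$. This proves (5).

*A finite dynamical system.* Division by $\mu$ maps $\mathcal B_m$ onto $\mathcal B_{m+p}$ and respects parents and labels. Define $\Theta:\mathcal B_0\to\mathcal B_0$ by dividing by $\mu$ and then taking the parent $p$ times. By (5) with small $\varepsilon$, there are $\theta<1$ and $C$ with
$$\rho(\Theta\psi)\le\theta\rho(\psi)+C.$$
So every orbit of $\Theta$ eventually stays in the finite set $\{\rho<1+C/(1-\theta)\}$. Hence $\Theta$ has a positive finite number of periodic points.

These periodic points $\psi_0$ correspond bijectively to *chains*: sequences $\psi_m\in\mathcal B_m$, $m\ge0$, such that $\psi_{m+1}^*=\psi_m$ and, for some $q\ge1$, $\psi_{m+pq}=\psi_m/\mu^q$ for all $m$.

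*Chains give rays.* The labels of $\psi_1,\psi_2,\dots$ form an address $r$ of period dividing $N=pq$. For large $t$ we have $g_r(t)=L_{r_1}\circ\dots\circ L_{r_N}(g_r(F^N(t)))$. So the curve $\beta=\psi_0\circ g_r$ satisfies
$$\beta(F^N(t))=\mu^q\beta(t).\tag{6}$$
Extend $\beta$ to $(0,\infty)$ by (6). Then $\Phi\circ\beta=g_r$ by uniqueness of lifts, and $\beta(t)\to0$ as $t\to0$. So $g_r$ lands at $a$.

*Every periodic ray at $a$ comes from a chain.* Let $g_r$ land at $a$, with period dividing $N=pq$. The curve $\beta=(\Phi|_D)^{-1}\circ g_r$ satisfies (6) for small $t$. Extend it by (6), so that $\Phi\circ\beta=g_r$ throughout. For large $t$, the point $\Phi_m(\beta(t))=g_{\sigma^mr}(F^m(t))$ lies in $A'$. So there is a unique $\psi_m\in\mathcal B_m$ sending it to $\beta(t)$ for all large $t$. These branches form a chain with labels $r$. ∎

## 7. Which addresses give the same map

Order addresses lexicographically. For preperiodic $s$, the addresses $js$ with $j\in\mathbb Z$ cut the space of addresses into intervals $I_u$. Number them consecutively so that $s\in I_0$. The *itinerary* $\mathrm{It}(r|s)$ lists the intervals containing $r,\sigma r,\dots$, when these exist. The *kneading sequence* of $s$ is $K=\mathrm{It}(s|s)$.

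**Theorem B** [LSV]. *For preperiodic addresses $s,s'$ starting with $0$, the following are equivalent:*

- *(i) they give the same map in Theorem A;*
- *(ii) $G_s$ and $G_{s'}$ land together;*
- *(iii) $\mathrm{It}(s'|s)=\mathrm{It}(s|s)$;*
- *(iv) $\mathrm{It}(s|s')=\mathrm{It}(s'|s')$;*
- *(v) all four itineraries agree.*

*In that case $s$ and $s'$ have the same preperiod $l$ and period $k$. The kneading sequence has preperiod $l$ and period $k'$ dividing $k$. The number of addresses giving the map is $k/k'$ if $k>k'$, and is $1$ or $2$ if $k=k'$.*

*Proof.* Proposition 7 gives (i)⇔(ii). Let $f$ be the map for $s$, with singular orbit $(z_j)$, and let $\Gamma$ be the ray $g_s$ together with $\kappa$.

The vertical order of rays near infinity is the order of their addresses. This follows from (1) when the first entries differ, and the maps $L_j$ preserve vertical order. So the rays $g_{js}$ cut the plane into strips $S_u$, with $g_r\subset S_u$ for $r\in I_u$. Each strip is mapped conformally onto $\mathbb C\setminus\Gamma$. The strips define itineraries of points, and a ray landing at $z_j$ has the itinerary of $z_j$.

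*Conversely, an eventually periodic ray with the itinerary of $z_j$ lands at $z_j$.* By pulling back, it suffices to treat the case where the ray and the point are both fixed by some $f^N$.

The points whose itinerary begins with a given word form a simply connected domain. This follows by induction: the set is conformally equivalent to the domain of the shifted word with $\Gamma$ removed, and $\Gamma$ either lies in that domain or misses it.

Let $V_m$ be the domain given by the first $m$ symbols of $z_j$. The sequence $K$ has preperiod exactly $l$, because $\sigma^{l-1}s$ and $\sigma^{l+k-1}s$ differ only in their first entry. So for large $m$ nothing is removed in the $N$ steps from $V_m$ to $V_{m+N}$, and $f^N:V_{m+N}\to V_m$ is a conformal isomorphism. Its inverse is a self-map of $V_m$ with attracting fixed point $z_j$, and it sends each ray point at potential $F^N(t)$ to the one at potential $t$. By the Schwarz lemma, the ray lands at $z_j$.

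This proves (i)⇔(iii), and (i)⇔(iv) follows by symmetry. It also shows that the singular orbit has the same preperiod $l$ and period $k'$ as $K$.

Let $v$ be the number of addresses giving $f$. By §6, exactly $v$ periodic rays land at each point of the cycle of $z_l$. The shift maps each $I_u$ bijectively onto the complement of $s$, preserving cyclic order. So $\sigma^{k'}$ rotates these $v$ rays. They therefore all have period $k$, and they fall into orbits of size $q=k/k'$.

*Lengths.* Let $M$ bound the entries of all addresses giving $f$. Measure intervals between shifts of these addresses with the increasing function $r\mapsto\sum_j r_j(2M+2)^{-j}$. If $r<r'$ land at the same $z_j$, they lie in the same $I_u$, and one of two things happens:

- $r_1=r_1'$, and $(\sigma r,\sigma r')$ is longer than $(r,r')$;
- $\sigma r'<s<\sigma r$.

Since rays do not cross, such intervals belonging to different landing points are nested or disjoint.

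*Condition (v).* Assume (i) with $s\ne s'$, and let $J_j$ be the interval between $\sigma^js$ and $\sigma^js'$. Then $J_{j+1}$ is longer than $J_j$, or it contains $s$ and hence strictly contains $J_0$. By induction, every $J_j$ with $j\ge1$ is longer than $J_0$, so it has no endpoint in $J_0$.

Thus each $\sigma^js$ with $j\ge1$ lies on the same side of $s$ as of $s'$. It follows that $\mathrm{It}(s|s)$ and $\mathrm{It}(s|s')$ differ by a constant. By (iv) both start with $0$, so they agree. This gives (v), which trivially implies (iii).

*The count.* Suppose $v\ge2$. At each point of the cycle, the rays cut the cyclically ordered addresses into $v-1$ bounded gaps and one outer gap. Acting on endpoints, $\sigma$ permutes the gaps in $v/q$ cycles. Each of these cycles has $q$ gaps at every point.

A bounded gap goes to a longer bounded gap or to an outer gap. An outer gap goes to a gap containing $s$. Every cycle contains a bounded gap, since otherwise the outer gaps would form a cycle and the bounded gaps would be permuted with ever increasing length. The shortest bounded gap of a cycle is the image of an outer gap, so it contains $s$.

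Let $J$ be the shortest of all bounded gaps, and let $z$ be its landing point. Let $J'$ be the shortest bounded gap of another cycle, if there is one. Both contain $s$, so $J\subset J'$, and all bounded gaps at $z$ lie strictly inside $J'$. The cycle of $J'$ can therefore contain only the outer gap at $z$. So there is at most one other cycle, and if there is one then $q=1$. Hence $v=q$, or else $q=1$ and $v=2$. ∎
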